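\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the Wong--Zakai theorem\\ for the nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

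\begin{document}
\maketitle

\begin{abstract}
We derive the Wong--Zakai theorem of Hairer and Pardoux from the Clark--Ocone formula, the chain
rule and heat kernel estimates. The proof uses no solution theory for singular equations, and
it requires less smoothness of the coefficients.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When the smooth driver of a scalar differential equation converges to a Brownian motion, the
solutions converge to the Stratonovich solution. This is the theorem of Wong and Zakai
\cite{WZ65}. To reach the It\^o solution instead, one subtracts $\frac12G'G$ from the drift, where
$G$ is the diffusion coefficient. For the stochastic heat equation
\begin{equation}\label{e:SPDE}
du=\partial_x^2u\,dt+H(u)\,dt+G(u)\,dW(t)\;,\qquad u(0,\cdot)=u_0\;,
\end{equation}
driven by space-time white noise on the circle $S^1=\R/\Z$, the corresponding correction is
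infinite. Hairer and Pardoux \cite{HP15} showed that a divergent multiple of $G'G$, together with
two finite corrections, nevertheless leads to the It\^o solution.

Their proof is set in the theory of regularity structures \cite{Hai14}. It constructs a renormalised
model with eleven symbols of negative homogeneity, bounds the resulting Feynman graphs by a
general theorem from \cite{HQ18}, and then identifies the limit by a separate argument. The aim of
this article is to prove the same theorem by classical stochastic analysis. The only Gaussian
expectations that we need to compute are covariances.

To state the result, fix a smooth compactly supported function $\rho\colon\R^2\to\R$ with
$\int\rho=1$ and $\rho(t,x)=\rho(t,-x)$. Let $P$ be the heat kernel of $\CL=\partial_t-\partial_x^2$
on $\R$, with $P(t,x)=0$ for $t\le0$, and let $\star$ denote convolution on $\R^2$. For a kernel $g$
we write
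\[
\check g(z)=g(-z)\;,\qquad g^\circ(t,x)=\sum_{n\in\Z}g(t,x+n)\;.
\]
Set $\rho_\eps(t,x)=\eps^{-3}\rho(\eps^{-2}t,\eps^{-1}x)$ and
\begin{equation}\label{e:noise}
\xi_\eps(z)=\int_{\R\times S^1}\rho_\eps^\circ(z-w)\,W(dw)\;,\qquad
R=\rho\star\check\rho\;,\qquad c_\rho=\int P(z)R(z)\,dz\;.
\end{equation}
With $C_\eps=\eps^{-1}c_\rho$, the approximating equation is
\begin{equation}\label{e:approx}
\partial_tu_\eps=\partial_x^2u_\eps+\bar H(u_\eps)-C_\eps G'(u_\eps)G(u_\eps)+G(u_\eps)\,\xi_\eps\;,
\qquad u_\eps(0,\cdot)=u_0\;,
\end{equation}
where
\begin{equation}\label{e:barH}
\bar H=H-c_\rho^{(1)}(G')^3G-c_\rho^{(2)}G''G'G^2\;.
\end{equation}
The constants $c_\rho^{(i)}$ depend only on $\rho$ and are given in \eqref{e:constants}. We use the
parabolic distance $|(t,x)|=\sqrt{|t|}+|x|$, and H\"older norms include the supremum norm.

\begin{theorem}\label{theo:main}
Let $H\in\CC^1$ and $G\in\CC^3$ have bounded first derivatives and let $u_0\in\CC(S^1)$. Let $u$ be
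the It\^o solution to \eqref{e:SPDE} and let $u_\eps$ be the maximal classical solution to
\eqref{e:approx}. Then, for every $T>0$, the probability that $u_\eps$ exists up to time $T$ tends
to $1$ as $\eps\to0$, and for every $\alpha\in(0,\frac12)$,
\[
\|u_\eps-u\|_{\CC^{\alpha/2,\alpha}([0,T]\times S^1)}\to0\qquad\text{in probability.}
\]
\end{theorem}

The proof has three steps. In Section~\ref{sec:decomp}, we condition the forcing at time $t$ on
the noise before time $t-\eps^{7/4}$. The Clark--Ocone formula shows that what remains is
essentially the desired It\^o integral. In Section~\ref{sec:drift}, we compute the conditional
expectation, which after one integration by parts involves the Malliavin derivative of $u_\eps$.
The main observation is that \emph{$G(u_\eps)$ almost solves the linearised equation}, because the
noise cancels in the chain rule. This allows us to subtract the singular part of the Malliavin
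derivative in closed form. Up to a small spatial derivative, we are left with three quadratic
expressions in $\partial_xu_\eps$ and $\xi_\eps$, for which a first-order approximation suffices.
Gronwall's lemma concludes the proof in Section~\ref{sec:limit}.

\begin{remark}
Theorem~\ref{theo:main} contains \cite[Thm~1.1]{HP15}, which assumes $H\in\CC^2$ and $G\in\CC^5$ and
asserts uniform convergence on $[0,T]\times S^1$ and H\"older convergence away from $t=0$. The
kernel $R$ is written $\rho\star\rho$ there. The two expressions agree if $\rho$ is also even in
time; in general it is the covariance $\rho\star\check\rho$ that has to be used.
\end{remark}

\begin{remark}
The machinery of \cite{HP15} also yields pathwise continuity of the solution map, local expansions
at random points and an extension to systems. We do not recover these additional results. Our
argument is probabilistic, and it uses that the equation is scalar.
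\end{remark}

\begin{remark}
Regularity structures have since been used to treat non-Gaussian noise \cite{CS17}, the linear
equation on the whole line \cite{HL18} and geometric equations \cite{BGHZ22}. Other pathwise
theories for equations of this kind are developed in \cite{BB19,CF24}. The work closest to ours
in purpose is that of Gu and Tsai \cite{GT19}. They give a probabilistic proof in the linear case
$G(u)=u$, based on the Feynman--Kac formula, and apply the Clark--Ocone formula to the auxiliary
Brownian motions. The classical arguments of \cite{BMS95} and, in the linear case, of \cite{Ger24}
require a regularisation that is much finer in time than in space. In a similar spirit,
\cite{DG26} treats a variance renormalisation problem by It\^o calculus, for noise that is white in
time.
\end{remark}

\begin{remark}
Several of our ingredients are borrowed. Conditioning on the recent past is standard in diffusion
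approximation \cite{Kus84}, and the integration by parts is the Furutsu--Novikov formula
\cite{Nov65}. For a scalar equation $\dot x=G(x)\xi$, the fact that $G(x)$ solves the linearised
equation underlies the Doss--Sussmann method \cite{Dos77,Sus78}. The renormalised square of the
gradient in \eqref{e:chain} is familiar from chain rules for stochastic heat equations
\cite{Bel18,BGHZ22}. The use of Malliavin derivatives in place of diagrams is central to
\cite{LOTT24}. Finally, the approximation of increments of the solution by $G(u)$ times those of
the linear equation is the first term of the local expansion in \cite{HP15}; we prove the version
that we need directly.
\end{remark}

\section{The renormalisation constants}\label{sec:constants}

We write $g_x$ for the spatial derivative of $g$. Fix $a>0$ such that $\rho$ vanishes for
$|t|\ge a/2$. The covariance $R$ is even in each variable and vanishes for $|t|\ge a$. Set
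\[
k=P\star R\;,\qquad m=P\star k\;,\qquad \gamma=\tfrac12(k+\check k)\;,\qquad Q(z)=2P(z)\,k_x(-z)\;.
\]
The functions $k$ and $m$ are smooth, even in $x$, and vanish for $t\le-a$. On bounded time
intervals, they and their derivatives have Gaussian decay in $x$. Note that
$k(0)=\gamma(0)=c_\rho$, and that $Q$ is supported in the strip $\Sigma=[0,a]\times\R$. We define
\begin{equation}\label{e:constants}
c_\rho^{(1)}=\int_\Sigma Q(z)\,m_x(-z)\,dz\;,\qquad
c_\rho^{(2)}=\int_\Sigma Q(t,x)\int_0^x\gamma(t,y)\,dy\,dx\,dt\;.
\end{equation}
Both integrals converge absolutely, since $(1+|x|)P$ is integrable on $\Sigma$.

On the circle, the covariance of $\xi_\eps$ is $R_\eps^\circ$, where
$R_\eps=\rho_\eps\star\check\rho_\eps$. The role of $k$ is played by $K=P\star R_\eps^\circ$, which
satisfies $\CL K=R_\eps^\circ$. By scaling,
\begin{equation}\label{e:K}
K(\eps^2t,\eps x)=\eps^{-1}k^\eps(t,x)\;,\qquad k^\eps(t,x)=\sum_{n\in\Z}k(t,x+n/\eps)\;.
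\end{equation}
On $\{|t|\le a\}$, the Gaussian decay shows that $k^\eps$ and $k^\eps_x$ are bounded uniformly in
$\eps\le1$ and converge pointwise to $k$ and $k_x$. It also gives
\begin{equation}\label{e:K0}
|K(0)-C_\eps|\lesssim\eps\;.
\end{equation}

\begin{remark}
Although the proof does not need it, let us check that \eqref{e:constants} agrees with
\cite[Sec.~2]{HP15}. There $c_\rho^{(i)}=c_\rho^{(i,1)}+c_\rho^{(i,2)}$, and after integrating out
two variables the four terms read
\[
c_\rho^{(1,1)}=\int P\check k^2\;,\quad c_\rho^{(1,2)}=\int PR\,(\check m-m(0))\;,\quad
c_\rho^{(2,1)}=\int Pk\check k\;,\quad c_\rho^{(2,2)}=-\int PR\,\Gamma\;.
\]
Here $\Gamma(z)=\int(P(w)-P(w-z))k(w)\,dw$, with the spatial integral taken first. This function is
even in each variable and satisfies $\Gamma(0)=0$, $\Gamma_{xx}=\gamma$ and $\CL\Gamma=-\check k$.
We have
\[
\CL(mk)=k^2+mR-2m_xk_x\;,\qquad \CL(\Gamma k)=\Gamma R-k\check k-2\Gamma_xk_x\;.
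\]
Applying $g(0)=\int P(z)(\CL g)(-z)\,dz$ to $g=mk$ and to $g=\Gamma k$ gives the two formulae in
\eqref{e:constants}.
\end{remark}

\section{Decomposition of the forcing}\label{sec:decomp}

\subsection{Setting}

We recall from \cite{Wal86} that, for Lipschitz coefficients, \eqref{e:SPDE} has a unique mild
solution. It is adapted and continuous, and its moments are bounded on $[0,T]\times S^1$.

\emph{It suffices to prove Theorem~\ref{theo:main} for compactly supported $G$ and $H$.} Indeed,
let $\chi$ be a smooth cutoff equal to $1$ on $[-M-2,M+2]$, and let $u^\chi$ and $u_\eps^\chi$ be
the solutions associated with $\chi G$ and $\chi H$. By local uniqueness, $u^\chi=u$ almost surely
on the event $\{\sup|u|\le M\}$, where suprema are over $[0,T]\times S^1$. If in addition
$\sup|u_\eps^\chi-u^\chi|\le1$, then $u^\chi_\eps$ solves \eqref{e:approx} up to time $T$ and
therefore equals $u_\eps$. It remains to let $\eps\to0$ and then $M\to\infty$.

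From now on $G$ and $H$ have compact support. We write $v=u_\eps$, $\xi=\xi_\eps$ and
\[
f=\bar H-C_\eps G'G\;,\qquad F=G(v)\xi+f(v)\;,\qquad V=G'(v)\xi+f'(v)\;.
\]
Thus $\CL v=F$, and $V$ is the potential of the linearised equation. Constants of large absolute
value solve the equation, so by the comparison principle $v$ is global and bounded by a
deterministic constant independent of $\eps$. We use two time scales,
\[
\delta=a\eps^2\;,\qquad h=\eps^{7/4}\;,
\]
and take $\eps$ so small that $8\delta\le h$. The first is the correlation time of the noise. The
second is chosen so that $\eps^2\ll h\ll\eps^{3/2}$.

Space-time points are written $z=(t,x)$ and $w=(s,y)$. Functions on $S^1$ are identified with
periodic functions, and functions on $\Lambda=(0,T]\times S^1$ are extended by zero in time when
they are integrated. We write $Pu_0$ for the heat flow of $u_0$, $(\CF_t)_{t\in\R}$ for the
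filtration generated by the increments of $W$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.
For a random field on $\R\times S^1$, we set $\nn{\Phi}_p^2=\int\|\Phi(w)\|_p^2\,dw$.

Implicit constants may depend on $p,T,\rho,G,H,u_0$, but not on $\eps$. For a random variable,
\[
Z=O(\lambda)\quad\text{means that}\quad\|Z\|_p\lesssim\lambda\ \text{ for every }p\in[2,\infty)\;,
\]
and similarly for $o(\lambda)$. Such bounds can be multiplied, integrated and conditioned, by the
inequalities of H\"older, Minkowski and Jensen. Since $\xi(z)$ is Gaussian with variance of order
$\eps^{-3}$,
\begin{equation}\label{e:crude}
f(v),\,f'(v)=O(\eps^{-1})\;,\qquad \|\xi(z)\|_p+\|F(z)\|_p+\|V(z)\|_p\le C\sqrt p\,\eps^{-3/2}\;,
\end{equation}
with $C$ independent of $p$.

We use two standard facts. The first is the Burkholder--Davis--Gundy inequality, in the form
$\|\int\Phi\,dW\|_p\lesssim\nn{\Phi}_p$ for predictable $\Phi$. The second is the Clark--Ocone
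formula; see \cite[Prop.~1.3.14]{Nua06} and, for space-time noise, \cite[Prop.~6.3]{CKNP21}. It
states that if $Z\in\mathbb D^{1,2}$ has Malliavin derivative $DZ$, then for every $r\in\R$
\begin{equation}\label{e:CO}
Z=\E(Z\,|\,\CF_r)+\int_{s>r}\E(D_wZ\,|\,\CF_s)\,W(dw)\;.
\end{equation}
Combined with It\^o's isometry, it gives the integration by parts formula
\begin{equation}\label{e:IBP}
\E\Bigl(Z\int g\,dW\,\Big|\,\CF_r\Bigr)=\E\Bigl(\int g(w)\,D_wZ\,dw\,\Big|\,\CF_r\Bigr)
\end{equation}
for deterministic $g\in L^2(\R\times S^1)$ vanishing on $\{s\le r\}$.

\subsection{The linearised equation}

Fix $\eps$. By the implicit function theorem applied to Duhamel's formula, $v$ is a continuously
Fr\'echet differentiable function of $\xi\in\CC([0,T]\times S^1)$. The norm of its derivative is at
most exponential in $\sup|\xi|$, so it has moments of all orders by Fernique's theorem. Hence $v(z)$
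and $F(z)$ belong to $\mathbb D^{1,2}$, and
\begin{align}
(\CL-V)D_wv&=G(v)\,\rho^\circ_\eps(\cdot-w)\;,\qquad D_wv(0,\cdot)=0\;,\label{e:Dv}\\
D_wF(z)&=G(v(z))\,\rho_\eps^\circ(z-w)+V(z)\,D_wv(z)\;.\label{e:DF}
\end{align}
Linear equations are understood pathwise, in the mild sense. Over times of order $h$, the
potential $V$ is harmless.

\begin{lemma}\label{lem:short}
Let $r\ge0$ and let $\psi$ solve $(\CL-V)\psi=S$ with $\psi(r,\cdot)=0$, where the random field $S$
is almost surely bounded. Then, for $z\in\Lambda$ with $r\le t\le r+2h$,
\[
\|\psi(z)\|_p\lesssim\int_{s>r}P(z-w)\,\|S(w)\|_{2p}\,dw\;.
\]
\end{lemma}

\begin{proof}
Iterating Duhamel's formula gives
\[
\psi(z)=\sum_{n\ge0}\int P(z-z_1)V(z_1)P(z_1-z_2)\cdots V(z_n)P(z_n-w)S(w)\,dz_1\cdots dz_n\,dw\;,
\]
with all times greater than $r$. By H\"older's inequality and \eqref{e:crude},
\[
\|V(z_1)\cdots V(z_n)\|_{2p}\le\bigl(C\sqrt{2pn}\,\eps^{-3/2}\bigr)^n\;.
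\]
By the semigroup property, the product of heat kernels integrates over $z_1,\dots,z_n$ to
$P(z-w)(t-s)^n/n!$. Since $t-s\le2h\le2\eps^{3/2}$, the claim follows from the convergence of
$\sum_n(2C\sqrt{2pn})^n/n!$.
\end{proof}

\subsection{Drift and fluctuation}

We define the drift by
\[
b(z)=\E\bigl(F(z)\,\big|\,\CF_{t-h}\bigr)\;,\qquad z\in\Lambda\;.
\]
Given $z_0=(t_0,x_0)\in\Lambda$, set $\phi(z)=\int\rho_\eps^\circ(z_0-w)D_wv(z)\,dw$. By
\eqref{e:Dv},
\begin{equation}\label{e:phi}
(\CL-V)\phi=G(v)\,R_\eps^\circ(\cdot-z_0)\;,\qquad \phi=0\ \text{ for }t\le(t_0-\delta)\vee0\;.
\end{equation}
Applying \eqref{e:IBP} with $Z=G(v(z_0))$ and $g=\rho_\eps^\circ(z_0-\cdot)$, we find
\begin{equation}\label{e:b}
b(z_0)=\E\bigl(G'(v(z_0))\,\phi(z_0)+f(v(z_0))\,\big|\,\CF_{t_0-h}\bigr)\;.
\end{equation}
Since $|R_\eps^\circ|\lesssim\eps^{-3}$, Lemma~\ref{lem:short} gives
$\phi(z_0)=O(\delta\eps^{-3})$. Therefore
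\begin{equation}\label{e:bcrude}
b=O(\eps^{-1})\qquad\text{uniformly on }\Lambda\;.
\end{equation}

To describe the fluctuation $F-b$, we introduce the mollification operator
\[
(\CM\Phi)(w)=\int_{\R\times S^1}\rho_\eps^\circ(z-w)\,\Phi(z)\,dz\;.
\]
Young's inequality gives $\nn{\CM\Phi}_p\le\|\rho\|_{L^1}\nn{\Phi}_p$. Moreover,
$\nn{\CM\Phi-\Phi}_2\to0$ as $\eps\to0$ for every fixed $\Phi$ with $\nn{\Phi}_2<\infty$.

\begin{proposition}\label{prop:fluct}
For every deterministic $g\in L^2(\Lambda)$,
\begin{equation}\label{e:fluct}
\int_\Lambda g\,(F-b)=\int\E\bigl(\CM(gG(v))(w)+\CE_g(w)\,\big|\,\CF_s\bigr)\,W(dw)\;,
\end{equation}
where $\nn{\CE_g}_p\lesssim\eps^{1/4}\|g\|_{L^2}$. In particular,
$\int_\Lambda g\,(F-b)=O(\|g\|_{L^2})$.
\end{proposition}

\begin{proof}
Apply \eqref{e:CO} to $F(z)$ with $r=t-h$, insert \eqref{e:DF}, and integrate against $g$. The
factor $\rho_\eps^\circ(z-w)$ vanishes unless $s>t-h$, so the stochastic Fubini theorem gives
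\eqref{e:fluct} with
\[
\CE_g(w)=\int_\Lambda g(z)\,\one_{t-s<h}\,V(z)\,D_wv(z)\,dz\;.
\]
The source in \eqref{e:Dv} vanishes before time $s-\delta$. Hence Lemma~\ref{lem:short} and
\eqref{e:crude} yield
\[
\|\one_{t-s<h}V(z)D_wv(z)\|_p\lesssim\eps^{-3/2}\kappa(z-w)\;,\qquad
\kappa=\one_{t<h}\,\bigl(P\star|\rho_\eps^\circ|\bigr)\;.
\]
The integral of $\kappa$ over $\R\times S^1$ is at most $2h\|\rho\|_{L^1}$, and
$h\eps^{-3/2}=\eps^{1/4}$. The bound on $\CE_g$ now follows from Young's inequality. The last
statement follows from the Burkholder--Davis--Gundy inequality, since $G$ is bounded.
\end{proof}

The crude bound \eqref{e:bcrude} is already enough to control the gradient at the correct order.

\begin{corollary}\label{cor:grad}
Uniformly on $\Lambda$, one has $v_x(z)=O(\eps^{-1/2}+t^{-1/2})$.
\end{corollary}

\begin{proof}
We differentiate Duhamel's formula started at time $r=(t-\eps)\vee0$. Since $v(r,\cdot)$ is bounded,
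it contributes $O((t\wedge\eps)^{-1/2})$. The remaining term is $\int gF$ with
$g(w)=P_x^\circ(z-w)\one_{s>r}$. Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to
$\{t-s\le\eps^2\}$. The norms of $P^\circ_x(\tau,\cdot)$ in $L^1(S^1)$ and $L^2(S^1)$ are at most of
order $\tau^{-1/2}$ and $\tau^{-3/4}$ respectively, so
\[
\|g_1\|_{L^1}\lesssim\eps\;,\qquad\|g_2\|_{L^1}\lesssim\eps^{1/2}\;,\qquad
\|g_2\|_{L^2}\lesssim\eps^{-1/2}\;.
\]
By \eqref{e:crude}, \eqref{e:bcrude} and Proposition~\ref{prop:fluct} respectively, each of
$\int g_1F$, $\int g_2b$ and $\int g_2(F-b)$ is $O(\eps^{-1/2})$.
\end{proof}

\section{Renormalisation of the drift}\label{sec:drift}

This section is devoted to the following result.

\begin{proposition}\label{prop:drift}
One can write $b=\partial_xA+B$ on $\Lambda$, weakly in $x$, in such a way that
\begin{enumerate}
\item[(i)] $A(z)=O(1)$ and $B(z)=O(t^{-1/2})$, uniformly on $\Lambda$;
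\item[(ii)] $A(z)=o(1)$ and $B(z)-H(v(z))=o(1)$ as $\eps\to0$, for every fixed $z\in\Lambda$.
\end{enumerate}
\end{proposition}

For $t<2\delta$ we set $A=0$ and $B=b$. Then (i) follows from \eqref{e:bcrude}, and these times play
no role in (ii). We therefore fix $z_0\in\Lambda$ with $t_0\ge2\delta$ and set
\[
N=\eps^{-1/2}+t_0^{-1/2}\;,\qquad\text{so that}\qquad\eps^{-1/2}\le N\lesssim\eps^{-1}\;.
\]
By Corollary~\ref{cor:grad}, $v_x=O(N)$ on $[t_0-\delta,t_0]\times S^1$.

\subsection{Cancellation of the divergence}

Ignoring $V$ and freezing $G(v)$ in \eqref{e:phi} suggests that $\phi\approx G(v)K(\cdot-z_0)$. We
therefore consider
\[
\psi=\phi-G(v)\,K(\cdot-z_0)\;,
\]
which vanishes for $t\le t_0-\delta$. By \eqref{e:K0}, the term that we subtracted cancels the
divergent part of $f$ in \eqref{e:b}:
\begin{equation}\label{e:bpsi}
b(z_0)=\E\bigl(G'(v(z_0))\,\psi(z_0)+\bar H(v(z_0))\,\big|\,\CF_{t_0-h}\bigr)+O(\eps)\;.
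\end{equation}
What makes this useful is that the source in the equation for $\psi$ does not contain $\xi$.

\begin{lemma}\label{lem:chain}
One has $(\CL-V)\psi=S_1+S_2+S_3$, where
\begin{align*}
S_1&=2K_x(\cdot-z_0)\,G'(v)\,v_x\;,\\
S_2&=K(\cdot-z_0)\,G''(v)\bigl(v_x^2-C_\eps G(v)^2\bigr)\;,\\
S_3&=K(\cdot-z_0)\,(G\bar H'-G'\bar H)(v)\;.
\end{align*}
\end{lemma}

\begin{proof}
By the chain rule, $\CL(G(v))=G'(v)F-G''(v)v_x^2$. The terms containing $\xi$ cancel in
\[
G'(v)F-VG(v)=(G'f-f'G)(v)=\bigl(C_\eps G''G^2+G'\bar H-G\bar H'\bigr)(v)\;.
\]
Consequently,
\begin{equation}\label{e:chain}
(\CL-V)G(v)=-G''(v)\bigl(v_x^2-C_\eps G(v)^2\bigr)-(G\bar H'-G'\bar H)(v)\;.
\end{equation}
Since $\CL K=R_\eps^\circ$, the product rule gives
\[
(\CL-V)\bigl(G(v)K(\cdot-z_0)\bigr)=G(v)R_\eps^\circ(\cdot-z_0)-S_1-S_2-S_3\;.
\]
It remains to subtract this from \eqref{e:phi}.
\end{proof}

\subsection{Bounds on the drift}

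\begin{proof}[Proof of Proposition~\ref{prop:drift}\,(i)]
We work on $[t_0-\delta,t_0]\times S^1$, where convolution with $P$ gains a factor $\eps^2$. By
\eqref{e:K},
\[
S_1=O(\eps^{-2}N)\;,\qquad S_2=O(\eps^{-1}N^2)\;,\qquad S_3=O(\eps^{-1})\;.
\]
Hence $P\star S_1=O(N)$ and, by Lemma~\ref{lem:short}, $\psi=O(N)$. Inserting this into Duhamel's
formula
\[
\psi=P\star(S_1+S_2+S_3+V\psi)
\]
gives $\psi-P\star S_1=O(\eps N^2+\eps^{1/2}N)=O(\eps N^2)$. We insert this improved estimate once
more and use $V=G'(v)\xi+O(\eps^{-1})$. The error terms are of order $\eps^{3/2}N^2$, $\eps N$ and
$\eps$, so
\begin{equation}\label{e:psi}
\psi=P\star S_1+P\star S_2+P\star\bigl(G'(v)\,\xi\,(P\star S_1)\bigr)+O(\eps^{3/2}N^2)\;.
\end{equation}

The first term is large, but it is a spatial derivative. Indeed, set $Q_\eps(z)=2P(z)K_x(-z)$ and
$\zeta=Q_\eps\star G(v)$, which does not depend on $z_0$. Then
\[
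(P\star S_1)(z_0)=\bigl(Q_\eps\star\partial_x(G(v))\bigr)(z_0)=\zeta_x(z_0)\;.
\]
Since $\rho$ is even in $x$, the kernel $Q_\eps$ is odd in $x$. We may therefore subtract
$G(v(t_0-t,x_0))$ in the integral defining $\zeta$, which gives
\begin{equation}\label{e:zeta}
\zeta(z_0)=-\int Q_\eps(t,x)\int_0^x\bigl(G'(v)v_x\bigr)(t_0-t,x_0-y)\,dy\,dx\,dt\;.
\end{equation}
As $\int|x||Q_\eps|\lesssim\eps^{-2}\delta^{3/2}$, we get $\zeta(z_0)=O(\eps N)$.

For $t\ge2\delta$, we now define
\[
A(z)=\E\bigl(G'(v(z))\,\zeta(z)\,\big|\,\CF_{t-h}\bigr)\;,\qquad B=b-\partial_xA\;.
\]
The conditioning does not depend on $x$, so it commutes with the weak derivative $\partial_x$. We
combine the identity $G'(v)\zeta_x=\partial_x(G'(v)\zeta)-G''(v)v_x\zeta$ with \eqref{e:bpsi} and
\eqref{e:psi} to obtain
\begin{equation}\label{e:B}
B(z_0)=\E\bigl(\bar H(v(z_0))+I_1+I_2+I_3\,\big|\,\CF_{t_0-h}\bigr)+O(\eps^{3/2}N^2)\;,
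\end{equation}
where, with all functions evaluated at $z_0$,
\[
I_1=G'(v)\,P\star\bigl(G'(v)\,\xi\,(P\star S_1)\bigr)\;,\qquad
I_2=-G''(v)\,v_x\,\zeta\;,\qquad I_3=G'(v)\,(P\star S_2)\;.
\]
Each $I_j$ is $O(\eps N^2)$. Thus
\begin{equation}\label{e:AB}
A(z_0)=O\bigl(\eps^{1/2}+\eps t_0^{-1/2}\bigr)\;,\qquad B(z_0)=O(1+\eps/t_0)\;,
\end{equation}
and (i) follows because $\eps\lesssim t_0^{1/2}$.
\end{proof}

For $z\in[0,T]\times S^1$, let $g_z(w)=P^\circ(z-w)\one_{s>0}$. Duhamel's formula now reads
\begin{equation}\label{e:Duhamel}
v(z)-Pu_0(z)=\int_\Lambda g_z\,(F-b)+\int_\Lambda\bigl(g_zB-(\partial_yg_z)A\bigr)\;.
\end{equation}

\begin{corollary}\label{cor:Holder}
Uniformly over $z,\bar z\in[0,T]\times S^1$,
\[
(v-Pu_0)(z)-(v-Pu_0)(\bar z)=O\bigl(|z-\bar z|^{1/2}\bigr)\;.
\]
\end{corollary}

\begin{proof}
Let $g=g_z-g_{\bar z}$ and $\lambda=|z-\bar z|$. By \eqref{e:Duhamel},
Proposition~\ref{prop:fluct} and Proposition~\ref{prop:drift}\,(i), the increment is
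\[
O\Bigl(\|g\|_{L^2}+\|\partial_yg\|_{L^1}+\int_\Lambda s^{-1/2}|g(w)|\,dw\Bigr)\;.
\]
The bound $\|g\|_{L^2}\lesssim\lambda^{1/2}$ is the usual heat kernel estimate behind the H\"older
regularity of the stochastic heat equation \cite[Ch.~3]{Wal86}. For the other two terms, we
interpolate between the $L^1$ bounds on $\partial_y^jP$ and on its derivatives. For $j=0,1$, this
gives
\[
\int_{S^1}|\partial_y^jg(s,y)|\,dy\lesssim\lambda^{1/2}
\Bigl(\one_{s<t}\,(t-s)^{-\frac j2-\frac14}+\one_{s<\bar t}\,(\bar t-s)^{-\frac j2-\frac14}\Bigr)\;.
\]
Integrating in $s$ shows that both terms are at most of order $\lambda^{1/2}$.
\end{proof}

\subsection{Convergence of the drift}

In this subsection $z_0$ is fixed, constants may depend on $t_0$, and $\eps$ is so small that
$4h\le t_0$. In particular $N\lesssim\eps^{-1/2}$. Since $Pu_0$ is smooth for positive times,
Corollary~\ref{cor:Holder} holds for $v$ itself on $[t_0/2,T]\times S^1$. Set
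\[
\CG=\CF_{t_0-h}\;,\qquad\bar v=v(t_0-2h,x_0)\;.
\]
As $v(t,\cdot)$ is $\CF_{t+\delta}$-measurable, $\bar v$ is $\CG$-measurable. For
$\theta=(\theta_0,\theta_1)\in\Sigma$, we write $z_\theta=(t_0-\eps^2\theta_0,x_0-\eps\theta_1)$ and
\[
\hat v(\theta)=v(z_\theta)\;,\qquad\hat d(\theta)=\eps^{1/2}v_x(z_\theta)\;,\qquad
\hat\xi(\theta)=\eps^{3/2}\xi(z_\theta)\;.
\]
These three fields are $O(1)$, uniformly over $\theta\in\Sigma$.

\begin{lemma}\label{lem:local}
For fixed $\theta,\eta\in\Sigma$, one has $\hat v(\theta)=\bar v+o(1)$ and
\begin{align*}
\E\bigl(\hat d(\theta)\hat d(\eta)\,\big|\,\CG\bigr)&=G(\bar v)^2\,\gamma(\theta-\eta)+o(1)\;,\\
\E\bigl(\hat d(\theta)\hat\xi(\eta)\,\big|\,\CG\bigr)&=G(\bar v)\,k_x(\eta-\theta)+o(1)\;.
\end{align*}
\end{lemma}

\begin{proof}
Write $z=(t,x)=z_\theta$ and $r=t_0-h/2$, so that $h/4\le t-r\le h/2$. For small $\eps$ and
$s\in[r,t]$, Corollary~\ref{cor:Holder} gives
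\begin{equation}\label{e:near}
v(s,y)-\bar v=O\bigl(h^{1/4}+|y-x|^{1/2}\bigr)\;,
\end{equation}
which proves the first claim.

Next, set $\tilde Y(z)=\int_{s>r}P_x(z-w)\xi(w)\,dw$. We use Duhamel's formula from time $r$ and the
fact that $P_x$ integrates to zero in space:
\begin{align*}
v_x(z)-G(\bar v)\tilde Y(z)&=\int_\R P_x(t-r,x-y)\bigl(v(r,y)-\bar v\bigr)\,dy\\
&\quad+\int_{s>r}P_x(z-w)\Bigl(\bigl(G(v(w))-G(\bar v)\bigr)\xi(w)+f(v(w))\Bigr)\,dw\;.
\end{align*}
By \eqref{e:near} and \eqref{e:crude}, the right-hand side is
$O(h^{-1/4}+h^{3/4}\eps^{-3/2}+h^{1/2}\eps^{-1})=O(\eps^{-7/16})$. Hence
\[
\hat d(\theta)=G(\bar v)\,\eps^{1/2}\tilde Y(z_\theta)+o(1)\;.
\]
The Gaussian variables $\tilde Y(z_\theta)$, $\tilde Y(z_\eta)$ and $\xi(z_\eta)$ depend only on the
noise after time $r-\delta$, so they are jointly independent of $\CG$. It remains to compute their
covariances.

To this end, we compare $\tilde Y$ with the stationary field
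\[
Y(z)=\int_{\R\times S^1}P_x^\circ(z-w)\,\xi(w)\,dw\;.
\]
The integral converges because $P_x^\circ$ decays exponentially in time. The difference
$(Y-\tilde Y)(z)$ is the Wiener integral of $\CM g$, where $g(w)=P_x^\circ(z-w)\one_{s\le r}$. It is
therefore $O(\|g\|_{L^2})=O(h^{-1/4})=o(\eps^{-1/2})$, and we may replace $\tilde Y$ by $Y$ in the
covariances. For $t\neq0$, the semigroup property gives
\[
\int_{\R\times S^1}P_x^\circ(z-w)P_x^\circ(-w)\,dw
=-\int_0^\infty P^\circ_{xx}(|t|+2s,x)\,ds=\tfrac12\bigl(P^\circ(|t|,x)-1\bigr)\;.
\]
Convolving with the covariance of $\xi$, we obtain the first of the identities
\[
\E\,Y(z)Y(0)=\tfrac12\bigl(K(z)+K(-z)-1\bigr)\;,\qquad\E\,Y(z)\xi(0)=K_x(z)\;.
\]
The second is immediate from $K=P\star R_\eps^\circ$. By \eqref{e:K}, it follows that
$\eps\,\E\,Y(z_\theta)Y(z_\eta)\to\gamma(\theta-\eta)$ and
$\eps^2\,\E\,Y(z_\theta)\xi(z_\eta)\to k_x(\eta-\theta)$.
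\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}\,(ii)]
The claim for $A$ follows from \eqref{e:AB}, and the error term in \eqref{e:B} is $O(\eps^{1/2})$.
We rewrite the $I_j$ in rescaled variables, using \eqref{e:K} and, for $I_2$, \eqref{e:zeta}. All
powers of $\eps$ cancel:
\begin{align*}
I_1&=2\iint P(\eta)P(\theta)\,k_x^\eps(-\eta-\theta)\,
G'(\hat v(0))\,G'(\hat v(\eta))\,G'(\hat v(\eta+\theta))\,
\hat\xi(\eta)\,\hat d(\eta+\theta)\,d\theta\,d\eta\;,\\
I_2&=2\int P(\theta)\,k_x^\eps(-\theta)\int_0^{\theta_1}
G''(\hat v(0))\,G'(\hat v(\theta_0,y))\,\hat d(0)\,\hat d(\theta_0,y)\,dy\,d\theta\;,\\
I_3&=\int P(\theta)\,k^\eps(-\theta)\,G'(\hat v(0))\,G''(\hat v(\theta))
\bigl(\hat d(\theta)^2-c_\rho G(\hat v(\theta))^2\bigr)\,d\theta\;.
\end{align*}
The integrands vanish unless $\theta$, $\eta$ and $\eta+\theta$ lie in $\Sigma$. Apart from the heat
kernels, all factors are uniformly $O(1)$, and $(1+|\theta_1|)P(\theta)$ is integrable on $\Sigma$.
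By Minkowski's inequality and dominated convergence, we may thus apply Lemma~\ref{lem:local} under
the integrals. We first replace $\hat v$ by $\bar v$ and $k^\eps$ by $k$, and then take conditional
expectations. Since $\int P(\eta)k_x(-\eta-\theta)\,d\eta=m_x(-\theta)$, this gives
\begin{align*}
\E(I_1\,|\,\CG)&=\bigl((G')^3G\bigr)(\bar v)\int Q(\theta)\,m_x(-\theta)\,d\theta+o(1)\;,\\
\E(I_2\,|\,\CG)&=\bigl(G''G'G^2\bigr)(\bar v)\int Q(\theta)\int_0^{\theta_1}\gamma(\theta_0,y)\,dy\,d\theta+o(1)\;,\\
\E(I_3\,|\,\CG)&=\bigl(G''G'G^2\bigr)(\bar v)\,\bigl(\gamma(0)-c_\rho\bigr)\int P(\theta)\,k(-\theta)\,d\theta+o(1)\;.
\end{align*}
The integrals in the first two lines are $c_\rho^{(1)}$ and $c_\rho^{(2)}$, and $\gamma(0)=c_\rho$.
Comparing \eqref{e:B} with \eqref{e:barH}, we conclude that
$B(z_0)=H(\bar v)+o(1)=H(v(z_0))+o(1)$.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

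We can now compare $v=u_\eps$ directly with the It\^o solution, which satisfies
\begin{equation}\label{e:mild}
u(z)-Pu_0(z)=\int_\Lambda g_z\,H(u)+\int_\Lambda g_z(w)\,G(u(w))\,W(dw)\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We first show that $v(z)\to u(z)$ in $L^2(\Omega)$ for every $z\in\Lambda$. Subtract \eqref{e:mild}
from \eqref{e:Duhamel} and use \eqref{e:fluct}. Since $u(w)$ is $\CF_s$-measurable, it can be moved
inside the conditional expectation, so that
\begin{align*}
v(z)-u(z)&=\int_\Lambda\Bigl(g_z\bigl(B-H(u)\bigr)-(\partial_yg_z)A\Bigr)\\
&\quad+\int\E\Bigl(\bigl(\CM(g_zG(v))-g_zG(u)+\CE_{g_z}\bigr)(w)\,\Big|\,\CF_s\Bigr)\,W(dw)\;.
\end{align*}
It\^o's isometry, the bound on $\CM$ and the Lipschitz continuity of $G$ and $H$ yield
\begin{equation}\label{e:compare}
\|v(z)-u(z)\|_2\lesssim\int_\Lambda g_z\,\|v-u\|_2+\nn{g_z\,(v-u)}_2+J_\eps(z)\;,
\end{equation}
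where
\[
J_\eps(z)=\int_\Lambda\Bigl(g_z\|B-H(v)\|_2+|\partial_yg_z|\,\|A\|_2\Bigr)
+\nn{\CM(g_zG(u))-g_zG(u)}_2+\nn{\CE_{g_z}}_2\;.
\]
For fixed $z$, we have $J_\eps(z)\to0$. For the first term, this follows from
Proposition~\ref{prop:drift} and dominated convergence. For the second, it holds because $g_zG(u)$
does not depend on $\eps$. For the third, it follows from Proposition~\ref{prop:fluct}.

Fix a sequence $\eps\to0$ and set
\[
e(t)=\sup_{0<s\le t}\;\sup_{y\in S^1}\;\limsup_{\eps\to0}\|v(s,y)-u(s,y)\|_2^2\;.
\]
This function is nondecreasing. It is also bounded, since $\|v-u\|_2$ is bounded uniformly in $\eps$
and on $\Lambda$. We apply the reverse Fatou lemma and the Cauchy--Schwarz inequality in
\eqref{e:compare}. As $\int_{S^1}(g_z+g_z^2)\,dy\lesssim(t-s)^{-1/2}$, we find
\[
e(t)\lesssim\int_0^t(t-s)^{-1/2}\,e(s)\,ds\;.
\]
Iterating once and applying Gronwall's lemma shows that $e=0$.

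It remains to strengthen the topology. By Fatou's lemma, Corollary~\ref{cor:Holder} also holds with
$v$ replaced by $u$. The continuous field $v-u$, which vanishes at $t=0$, therefore has increments
$O(|z-\bar z|^{1/2})$ on all of $[0,T]\times S^1$. Fix $\beta\in(\alpha,\frac12)$. Kolmogorov's
criterion gives
\[
\sup_\eps\,\E\,\|v-u\|_{\CC^{\beta/2,\beta}}<\infty\;.
\]
If $\Lambda_\lambda\subset\Lambda$ is a finite $\lambda$-net for the parabolic distance, then
\[
\sup|v-u|\le\max_{\Lambda_\lambda}|v-u|+\lambda^\beta\,\|v-u\|_{\CC^{\beta/2,\beta}}\;.
\]
Letting $\eps\to0$ and then $\lambda\to0$ shows that $\E\sup|v-u|\to0$. The interpolation inequality
\[
\|v-u\|_{\CC^{\alpha/2,\alpha}}\lesssim\bigl(\sup|v-u|\bigr)^{1-\alpha/\beta}\,
\|v-u\|_{\CC^{\beta/2,\beta}}^{\alpha/\beta}
\]
then gives $\E\,\|v-u\|_{\CC^{\alpha/2,\alpha}}\to0$. In view of the reduction at the beginning of
Section~\ref{sec:decomp}, this proves the theorem.
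\end{proof}

\end{document}
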